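\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eb{{\mathbf e}}
\def\ii{{\mathbf i}}
\def\Pc{{\mathcal P}}
\def\Vol{{\rm Vol}}
\def\PQ{\nabla^{\rm PQ}}
\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{PQ-type adjacency polytopes and real solutions of power-flow equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14P05, 52B20, 52C35, 05C70}
\keywords{adjacency polytope, normalized volume, power-flow equations, Hermitian form, hyperplane arrangement, unit interval graph, join graph}

\begin{abstract}
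The normalized volume of the PQ-type adjacency polytope of a graph $G$ bounds the number of nondegenerate solutions of every system of Hermitian quadratic equations supported on $G$, and in particular of the power-flow equations. The bound is obtained by complexification, so it also counts solutions that have no physical meaning.
We prove that it is nevertheless the exact maximum for Hermitian systems when $G$ is a connected unit interval graph, or the join of a unit interval graph and a vertex. For regular graphs of large degree it has asymptotically the correct exponential rate.
For the complete graph $K_{n+1}$, we construct a lossless network in which all $\binom{2n}{n}$ solutions meet at one physical solution, and we split this solution into $\binom{2n}{n}$ physical ones by an arbitrarily small Hermitian perturbation.
Without perturbation, we obtain power-flow equations with at least $(1+\sqrt3)^{n-1}/n$ distinct physical solutions.
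\end{abstract}

\maketitle

\section{Introduction}

The convex hull $\Pc$ of finitely many integer points is called a \textit{lattice polytope}. We write $\Vol(\Pc)$ for its \textit{normalized volume}, which is its relative volume multiplied by $(\dim \Pc)!$. This integer bounds the number of isolated roots in the complex torus of a polynomial system with exponents in $\Pc$. Much less is known about the number of real roots.

Throughout, $G$ is a connected simple graph on $\{0,1,\ldots,n\}$ with $n\ge1$ and edge set $E(G)$. We set $[n]:=\{1,\ldots,n\}$, $\ii:=\sqrt{-1}$ and
\[
L(G):=\{(i,j) : i=j \mbox{ or } \{i,j\}\in E(G)\}.
\]
The points $(\eb_i,\eb_j)\in\RR^{2n+2}$ with $(i,j)\in L(G)$ span a lattice polytope $\PQ_G$ of dimension $2n$, the \textit{PQ-type adjacency polytope} of $G$. It comes from the \textit{power-flow equations}
\begin{equation}\label{pf}
z_j\,\overline{\textstyle\sum_{k=0}^n Y_{jk}z_k}=S_j \qquad (j\in[n]).
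\end{equation}
Here $z_0=1$, the unknowns $z_1,\ldots,z_n\in\CC^*$ are the voltages, the $S_j\in\CC$ are the injected powers, and the admittance matrix $Y$ vanishes outside $L(G)$.

The real and imaginary parts of (\ref{pf}) are Hermitian forms in $(z_0,\ldots,z_n)$. In general, by a \textit{$G$-system} we mean $2n$ equations of the form
\[
\sum_{(i,j)\in L(G)} h_{ij}\,z_i\overline{z_j}=0, \qquad h_{ji}=\overline{h_{ij}},
\]
with $z_0=1$. Its solutions in $(\CC^*)^n$ are called \textit{physical}, and such a solution is \textit{nondegenerate} if the real Jacobian matrix is invertible there. Replacing each $\overline{z_j}$ by a new variable $w_j$, with $w_0=1$, gives the associated \textit{algebraic system}. The physical solutions are its real points, that is, its roots with $w=\overline{z}$. Let $R(G)$ be the largest number of nondegenerate physical solutions of a $G$-system. Counting the roots of the algebraic system gives the adjacency polytope bound of Chen and Mehta \cite{CM} (see also \cite{Chen}):
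\begin{equation}\label{upper}
R(G)\le \Vol(\PQ_G).
\end{equation}
This inequality motivated the volume computations of Davis and Chen \cite{DC} and of Davis, Jakovleski and Pan \cite{DJP}. Ohsugi and Tsuchiya \cite{OT} treated join graphs by means of perfectly matchable sets, and obtained closed formulas for complete multipartite graphs and wheels.

For the complete graph $K_{n+1}$, the volume is $\binom{2n}{n}$. This is the bound of Baillieul and Byrnes \cite{BB} for lossless networks with fixed voltage magnitudes, and of Li, Sauer and Yorke \cite{LSY} for (\ref{pf}). Whether so many solutions can be physical is a long-standing question. It has been studied mainly by computation on small networks (\cite{MNMH,LZBL}), and \cite{MNMH} raises the prospect that physical solutions obey a smaller bound. The usual source of systems with only real roots, the patchworking theorem of Sturmfels \cite{Stu}, does not apply directly, because here conjugation exchanges the two groups of variables $z$ and $w$.

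Our main result is that (\ref{upper}) is an equality for a class of graphs containing all complete graphs. A \textit{unit interval graph} is a graph whose vertices can be labeled so that
\begin{equation}\label{umb}
\mbox{if $i<k<j$ and $\{i,j\}$ is an edge, then $\{i,k\}$ and $\{k,j\}$ are edges.}
\end{equation}
The \textit{join} $K_1+H$ consists of a graph $H$ and one new vertex adjacent to all vertices of $H$.

\begin{Theorem}\label{mainthm}
Let $G$ be a connected unit interval graph, or let $G=K_1+H$ for a unit interval graph $H$. Then
\[
R(G)=\Vol(\PQ_G).
\]
In particular, $R(K_{n+1})=\binom{2n}{n}$ for every $n$.
\end{Theorem}

The extremal systems are explicit, and they describe the active power in a network of lossless lines (Remark~\ref{meaning}). The same systems show that $R(G)^{1/n}$ and $\Vol(\PQ_G)^{1/n}$ both tend to $4$ for regular graphs of growing degree (Theorem~\ref{regular}).

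Our second result concerns the equations (\ref{pf}) themselves.

\begin{Theorem}\label{classical}
Let $G=K_{n+1}$.
\begin{itemize}
\item[{\rm (a)}] There exist a real symmetric matrix $B$ with positive entries and $S\in\CC^n$ such that, for $Y=\ii B$, the algebraic system of {\rm (\ref{pf})} has exactly one root. This root is physical and has multiplicity $\binom{2n}{n}$.
\item[{\rm (b)}] There are $G$-systems with $\binom{2n}{n}$ nondegenerate physical solutions whose coefficients are arbitrarily close to those of the system in {\rm (a)}.
\item[{\rm (c)}] There exist a complex symmetric matrix $Y$ and $S\in\CC^n$ such that {\rm (\ref{pf})} has at least $(1+\sqrt3)^{n-1}/n$ nondegenerate physical solutions.
\end{itemize}
\end{Theorem}

Thus, for every $n$, no bound smaller than $\binom{2n}{n}$ holds for physical solutions counted with multiplicity, even in lossless networks. Nor can a smaller bound be stable under small Hermitian perturbations. To compare (c) with small examples, note that gluing networks at the vertex $0$ multiplies their numbers of solutions. Pieces with at most four vertices give at most $20^{n/3}$ solutions in this way, and $20^{1/3}<1+\sqrt3$.

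These results fall short of the original question in one respect. The systems in Theorem~\ref{mainthm} and Theorem~\ref{classical}~(b) are not claimed to have the form (\ref{pf}), and we do not decide whether (\ref{pf}) itself can have $\binom{2n}{n}$ \emph{distinct} physical solutions for every $n$.

Section~\ref{sec:pre} collects what we need on volumes and hyperplane arrangements. In Section~\ref{sec:main} we bound $R(G)$ from below for every graph and deduce Theorem~\ref{mainthm}. Regular graphs are treated in Section~\ref{sec:reg}, and Theorem~\ref{classical} is proved in Section~\ref{sec:complete}.

\section{Preliminaries}\label{sec:pre}

We begin with two comments on $R(G)$. A physical solution is a point of complex projective space with no zero coordinate, so $R(G)$ does not depend on the labeling of the vertices. It is nondegenerate exactly when $(z,\overline z)$ is a simple root of the algebraic system. Deleting the two coordinates indexed by $0$ identifies $\PQ_G$ with the Newton polytope of a general such system. Hence (\ref{upper}) follows from the Bernstein--Kouchnirenko theorem \cite{Ber}.

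For a graph $H$ on $[n]$, let $D(H)$ be the bipartite graph on $[n]\cup\{\overline1,\ldots,\overline n\}$ whose edges are the $\{i,\overline j\}$ with $(i,j)\in L(H)$. A set of vertices, possibly empty, is \textit{perfectly matchable} if the subgraph that it induces has a perfect matching.

\begin{Proposition}[{\cite[Proposition 2.6]{OT}}]\label{pms}
The number of perfectly matchable sets of $D(H)$ equals $\Vol(\PQ_{K_1+H})$.
\end{Proposition}

We turn to arrangements. The \textit{regions} of a finite family of affine functions on $\RR^k$ are the connected components of the set on which none of them vanishes. There is no region if one of the functions is identically zero.

\begin{Proposition}[\cite{Zas}]\label{zas}
The number of regions of $\ell_1,\ldots,\ell_m$ is $\sum_T(-1)^{|T|-{\rm rk}(T)}$. The sum runs over those $T\subset[m]$ for which the $\ell_a$ with $a\in T$ have a common zero, and ${\rm rk}(T)$ is the rank of their linear parts.
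\end{Proposition}

Given subsets $T_1,\ldots,T_m$ of $\{0,\ldots,k\}$, consider the functions $\ell_a=\sum_{i\in T_a}c_{ai}x_i$ on $\RR^k$, where $x_0=1$. By Proposition~\ref{zas}, the number of their regions is constant for real $c$ outside a proper algebraic subset. We denote this number by $\rho_k(T_1,\ldots,T_m)$.

\begin{Lemma}\label{delres}
Let $k\ge1$. Suppose that $k\in T_1$, and that $T_1\subset T_a$ whenever $k\in T_a$. Then
\[
\rho_k(T_1,\ldots,T_m)=\rho_k(T_2,\ldots,T_m)+\rho_{k-1}(T_2\setminus\{k\},\ldots,T_m\setminus\{k\}).
\]
\end{Lemma}

\begin{proof}
The hyperplane $\ell_1=0$ cuts in two each region of $\ell_2,\ldots,\ell_m$ that it meets. These regions correspond bijectively to the regions of the restrictions of $\ell_2,\ldots,\ell_m$ to the hyperplane. In the coordinates $x_1,\ldots,x_{k-1}$, the restriction of $\ell_a$ is $\ell_a$ if $k\notin T_a$, and $\ell_a-(c_{ak}/c_{1k})\ell_1$ otherwise. By hypothesis it is supported on $T_a\setminus\{k\}$. Every family with these supports arises in this way, so the restrictions are generic when $c$ is.
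\end{proof}

\section{Unit interval graphs and join graphs}\label{sec:main}

This section contains the proof of Theorem~\ref{mainthm}. For $j\in[n]$, let
\[
N_j=\{i : i<j,\ \{i,j\}\in E(G)\}.
\]
We only use labelings for which every $N_j$ is nonempty. They exist since $G$ is connected. Set
\[
r(G)=\rho_n(\{1\},\ldots,\{n\},N_1,\ldots,N_n).
\]
This number depends on the labeling. The next proposition lets the imaginary parts of the voltages tend to zero at different speeds. The limit system is then solved by the concavity argument of Stieltjes and Varchenko \cite{Var}.

\begin{Proposition}\label{lower}
For every connected graph $G$ and every such labeling, $R(G)\ge r(G)$.
\end{Proposition}

\begin{proof}
Choose generic $b_{ij}>0$ for $i\in N_j$, and set $b_{ij}=0$ for all other pairs. For $\epsilon>0$, let $\epsilon_j=\epsilon^{n+1-j}$ and
\[
P_{ij}=\frac{b_{ij}}{\epsilon_j}\,{\rm Im}(\overline{z_i}z_j).
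\]
Consider the $G$-system
\begin{equation}\label{system}
\sum_{i<j}P_{ij}=1\quad(j\in[n]),\qquad |z_i|^2-\sum_{j>i}P_{ij}=1\quad(i\in[n]).
\end{equation}
Write $z_j=x_j+\ii\epsilon_jy_j$ with $x_j,y_j\in\RR$, so that $x_0=1$ and $y_0=0$. Then
\[
P_{ij}=b_{ij}(x_iy_j-\epsilon^{j-i}x_jy_i),\qquad |z_i|^2=x_i^2+\epsilon_i^2y_i^2 .
\]
In these coordinates (\ref{system}) is polynomial in $\epsilon$. With $M_j=\sum_{i\in N_j}b_{ij}x_i$, its value at $\epsilon=0$ is
\begin{equation}\label{limit}
y_jM_j=1\quad(j\in[n]),\qquad x_i^2-x_i\sum_{j>i}b_{ij}y_j=1\quad(i\in[n]).
\end{equation}
At a solution of (\ref{limit}), no $x_i$ and no $M_j$ vanishes. After the substitution $y_j=1/M_j$, the last $n$ equations become $x_i\,\partial\Psi/\partial x_i=0$, where
\[
\Psi(x)=\sum_{j=1}^n\Bigl(\log|x_j|+\log|M_j|-\frac{x_j^2}{2}\Bigr).
\]
Each region of $x_1,\ldots,x_n,M_1,\ldots,M_n$ is convex. On it the Hessian of $\Psi$ is negative definite, and $\Psi$ tends to $-\infty$ at the boundary and at infinity. So each region contains exactly one critical point, and this point is nondegenerate. Hence (\ref{limit}) has $r(G)$ nondegenerate real solutions. By the implicit function theorem they persist for small $\epsilon>0$, with all $x_j\neq0$.
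\end{proof}

\begin{Remark}\label{meaning}
The quantity $P_{ij}$ is the active power flowing from $j$ to $i$ along a lossless line of reactance $\epsilon_j/b_{ij}$. The sum of the two equations of (\ref{system}) at a vertex is the usual active power balance, with injection $2$ and shunt conductance $1$. Thus (\ref{system}) keeps the real part of (\ref{pf}). In place of the imaginary part, it prescribes the active power that each vertex sends to its earlier neighbors.
\end{Remark}

For the rest of this section, $G$ is as in Theorem~\ref{mainthm}. If $G$ is a connected unit interval graph, we label it so that (\ref{umb}) holds, and then $j-1\in N_j$. If $G=K_1+H$, we give the new vertex the label $0$ and label $H$ by $[n]$ so that (\ref{umb}) holds. For $0\le k\le j\le n$, let
\[
N_j^k=N_j\cap\{0,\ldots,k\},\qquad \rho(k,j)=\rho_k(\{1\},\ldots,\{k\},N_1^k,\ldots,N_j^k).
\]
In particular, $r(G)=\rho(n,n)$.

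\begin{Lemma}\label{rec}
Let $k\ge1$. Then $\rho(k,k)=2\rho(k-1,k)$. If $k<j$ and $\{k,j\}\in E(G)$, then
\[
\rho(k,j)=\rho(k,j-1)+\rho(k-1,j).
\]
\end{Lemma}

\begin{proof}
Let $k\le j$ and $(k,j)\in L(G)$. By (\ref{umb}), the sets that contain $k$ in the definition of $\rho(k,j)$ form the chain
\[
\{k\}\subset N_j^k\subset N_{j-1}^k\subset\cdots\subset N_{k+1}^k.
\]
Remove them from left to right by Lemma~\ref{delres}. The successive restrictions contribute $\rho(k-1,j)$, $\rho(k-1,j-1),\ldots,\rho(k-1,k)$. The remaining family does not involve $x_k$ and has $\rho(k-1,k)$ regions. Therefore
\[
\rho(k,j)=\rho(k-1,k)+\sum_{j'=k}^{j}\rho(k-1,j').
\]
For $j=k$ this is the first assertion. For $j>k$ the formula also applies to $(k,j-1)$, and subtraction gives the second.
\end{proof}

\begin{Lemma}\label{uncross}
Let $H$ satisfy {\rm (\ref{umb})}, and let $i<i'$ and $j<j'$. If $(i,j')$ and $(i',j)$ belong to $L(H)$, then so do $(i,j)$ and $(i',j')$.
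\end{Lemma}

\begin{proof}
A pair belongs to $L(H)$ if and only if the interval of labels between its entries is a clique. If $i\le j$, then $[i,j]\subset[i,j']$, and otherwise $[j,i]\subset[j,i']$. If $i'\le j'$, then $[i',j']\subset[i,j']$, and otherwise $[j',i']\subset[j,i']$.
\end{proof}

It remains to match the recurrence of Lemma~\ref{rec} with the volume.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By (\ref{upper}) and Proposition~\ref{lower}, it suffices to prove $\rho(n,n)=\Vol(\PQ_G)$.

\medskip
\noindent
{\bf Case 1} ($G$ is a connected unit interval graph){\bf .}
Let $\pi(k,j)$ be the number of paths in $L(G)$ from $(0,0)$ to $(k,j)$ with steps $(1,0)$ and $(0,1)$. Since $\pi$ is symmetric, it satisfies both recurrences of Lemma~\ref{rec}. If $k<j$ and $\{k,j\}\notin E(G)$, then $N_j^k=\emptyset$ and $\rho(k,j)=0=\pi(k,j)$. If $(0,j)\in L(G)$, then $\rho(0,j)=1=\pi(0,j)$. Hence $\rho(n,n)=\pi(n,n)$.

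Write a point of $\PQ_G$ as a convex combination $\sum_{(i,j)\in L(G)}\lambda_{ij}(\eb_i,\eb_j)$ with $\sum ij\lambda_{ij}$ as large as possible. If the support of $\lambda$ contained $(i,j')$ and $(i',j)$ with $i<i'$ and $j<j'$, then by Lemma~\ref{uncross} we could move weight to $(i,j)$ and $(i',j')$ and increase this sum. So the support is a chain in the componentwise order. The chains of $\{0,\ldots,n\}^2$ are the simplices of the staircase triangulation of the product of two $n$-simplices, which is unimodular. Thus $\PQ_G$ is the union of the simplices given by chains in $L(G)$. Exactly $\pi(n,n)$ of them have dimension $2n$.

\medskip
\noindent
{\bf Case 2} ($G=K_1+H$){\bf .}
Let $\pi(k,j)$ be the number of perfectly matchable sets of $D(H)$ contained in $[k]\cup\{\overline1,\ldots,\overline j\}$. Again $\pi$ is symmetric, and $\rho(0,j)=1=\pi(0,j)$. Let $1\le k\le j$.

If $(k,j)\notin L(H)$, then $N_j^k=\{0\}$ and $\overline j$ has no neighbor in $[k]$. So $\rho(k,j)=\rho(k,j-1)$ and $\pi(k,j)=\pi(k,j-1)$.

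Suppose that $(k,j)\in L(H)$. Among the sets counted by $\pi(k,j)$, exactly $\pi(k-1,j)+\pi(k,j-1)-\pi(k-1,j-1)$ omit $k$ or $\overline j$. By Lemma~\ref{uncross}, each of the others has a perfect matching that uses $\{k,\overline j\}$, so there are $\pi(k-1,j-1)$ of them. Hence $\pi$ satisfies the recurrences of Lemma~\ref{rec}, and $\rho(n,n)=\pi(n,n)$. Proposition~\ref{pms} finishes the proof.
\end{proof}

\begin{Example}
For $K_3$ the arrangement consists of the lines $x_1=0$, $x_2=0$ and $b_{02}+b_{12}x_1=0$, and it has $6$ regions. If $G$ is the join of a vertex and a path on $n$ vertices, the arrangement is a product and $R(G)=2\cdot3^{n-1}$. If $G$ is $K_{n+1}$ with one edge removed and $n\ge 2$, then Theorem~\ref{mainthm} and \cite[Example 4.3]{OT} give $R(G)=\binom{2n}{n}-2$.
\end{Example}

\section{Regular graphs}\label{sec:reg}

We now apply Proposition~\ref{lower} to graphs outside the class of Theorem~\ref{mainthm}. A set $U$ of vertices is \textit{dominating} if every other vertex has a neighbor in $U$.

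\begin{Lemma}\label{pairs}
Suppose that $U=\{0,\ldots,m\}$ is dominating. Then $r(G)$ is at least the number of pairs $(A,B)$ of subsets of $\{m+1,\ldots,n\}$ for which there is an injection $\sigma:B\to A$ with $\sigma(j)\in N_j$ for all $j\in B$.
\end{Lemma}

\begin{proof}
Restrict $x_1,\ldots,x_n,M_1,\ldots,M_n$ to the subspace $x_1=\cdots=x_m=1$. This does not increase the number of regions. The functions with index at most $m$ become nonzero constants. Each $M_j$ with $j>m$ acquires a generic constant term, because $U$ is dominating. So a subfamily has a common zero if and only if its linear parts are independent, and by Proposition~\ref{zas} the number of regions is the number of such subfamilies. Since $b$ is generic, $\{x_i : i>m,\ i\notin A\}\cup\{M_j:j\in B\}$ is one of them whenever $\sigma$ exists.
\end{proof}

\begin{Example}
Let $W_n$ be the wheel with center $0$ and rim $(1,2,\ldots,n,1)$, where $n\ge3$, and let $U=\{0\}$. We count the subfamilies in the proof above. The function $x_n$ gives a factor $2$, each pair $x_i,M_{i+1}$ with $2\le i\le n-2$ gives a factor $3$, and $x_1,M_2,x_{n-1},M_n$ give a factor $10$. Together with \cite[Theorem 5.1]{OT}, this yields
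\[
\tfrac{20}{27}\cdot3^n\le R(W_n)\le\Vol(\PQ_{W_n})=3^n-2^n+1 .
\]
\end{Example}

\begin{Theorem}\label{regular}
For every $\delta\in(0,1)$ there is $d_0$ such that each connected $d$-regular graph $G$ with $d\ge d_0$ satisfies
\[
(4-\delta)^n\le R(G)\le\Vol(\PQ_G)\le4^n .
\]
\end{Theorem}

\begin{proof}
Only the first inequality needs proof. Let $N=n+1$. By \cite[Theorem 1.2.2]{AS}, $G$ has a dominating set of size at most $N(1+\log(d+1))/(d+1)$. If a dominating set induces a disconnected subgraph, then adding at most two vertices lowers the number of components. So there is a connected dominating set $U$ with $|U|\le3N(1+\log(d+1))/(d+1)$.

Let $K=\lceil\sqrt d\,\rceil$ and $\mu=d/(2K)$, and assume that $\mu\ge1$. Choose two sets of vertices $A,B$, and a level $\lambda(v)\in[K]$ for each vertex $v$, all uniformly and independently. Call $(i,j)\in A\times B$ an \textit{arc} if $\{i,j\}\in E(G)$ and $\lambda(j)\equiv\lambda(i)+1\pmod K$. The arcs form a bipartite graph on disjoint copies of $A$ and $B$, and their expected number is $N\mu/2$. The degree of each vertex of this graph is binomial with mean $\mu$, so its expected excess over $\mu$ is at most $\sqrt\mu$. Hence we can make all degrees at most $\mu+1$ by deleting at most $N\sqrt\mu$ arcs on average. By K\H{o}nig's edge coloring theorem, there is a matching of expected size at least
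\[
\frac{N\mu/2-N\sqrt\mu}{\mu+1}\ge\frac N2-\frac{2N}{\sqrt\mu}.
\]
Discard its arcs that meet $U$ or have $\lambda(j)=1$, and let $B'\subset B$ be the set that is still matched. The expectation of $|B\setminus B'|$ is at most $\eta N$, where
\[
\eta=\frac2{\sqrt\mu}+\frac1K+\frac{6(1+\log(d+1))}{d+1}.
\]
Fix $\lambda$ for which the conditional expectation is at most $\eta N$. Then at least $4^N/2$ pairs $(A,B)$ satisfy $|B\setminus B'|\le2\eta N$.

Label the vertices of $U$ first, so that each one except the first has an earlier neighbor. Label the other vertices by increasing level. Then every pair $(A\setminus U,B')$ is counted in Lemma~\ref{pairs}. By Proposition~\ref{lower},
\[
R(G)\ge 4^N\Big/\Bigl(2^{|U|+1}\sum_{s\le2\eta N}\binom Ns\Bigr).
\]
As $d\to\infty$, both $\eta$ and $|U|/N$ tend to $0$, so the denominator is $2^{o(N)}$.
\end{proof}

\section{Complete graphs}\label{sec:complete}

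This section is devoted to Theorem~\ref{classical}. For a polynomial $f$, let $\overline f$ be the polynomial with conjugate coefficients. We will identify one system (\ref{pf}) with the equation $f\overline f=u^{2n}$ and then perturb it to a Wronskian.

Eremenko and Gabrielov \cite{EG} proved that a pencil of polynomials is real if its Wronskian has only real roots. Mukhin, Tarasov and Varchenko \cite{MTV} derived such reality statements from the Gaudin Hamiltonians. We borrow their method, and add a small real skew-symmetric term to the Hamiltonians. The equations in the next lemma are the quadratic form of the Bethe equations (cf.\ \cite{BT}).

\begin{Lemma}\label{bethe}
There exist distinct real numbers $a_1,\ldots,a_{2n}$ and $\kappa>0$ such that
\begin{equation}\label{quad}
h_k^2+\kappa^2=\sum_{l\ne k}\frac{h_k-h_l}{a_k-a_l}\qquad(k\in[2n])
\end{equation}
has at least $\binom{2n}{n}$ solutions $h\in\RR^{2n}$.
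\end{Lemma}

\begin{proof}
On $(\RR^2)^{\otimes2n}$, let $Q_{kl}$ be the identity minus the transposition of the factors $k$ and $l$. Let $J_k$ be the rotation by $\pi/2$ of the factor $k$. Write $a_{kl}=a_k-a_l$. The Gaudin Hamiltonians
\[
H_k=\kappa J_k+\sum_{l\ne k}\frac{Q_{kl}}{a_{kl}}
\]
commute with each other \cite{Gau}. They preserve the kernel $V$ of $J_1+\cdots+J_{2n}$. Using the eigenvectors of the rotation, we see that $V\otimes\CC$ is the permutation representation of the symmetric group on the $n$-subsets of $[2n]$. In particular, $\dim V=\binom{2n}{n}$. It is enough to prove the following two claims, since we may then take for $h$ the joint eigenvalues on $V$.

\medskip
\noindent
{\bf Claim 1.} The operators $H_k$ satisfy (\ref{quad}).

We have $J_k^2=-1$ and $Q_{kl}^2=2Q_{kl}$. For distinct $k,l,p$, we also have
\[
Q_{kl}J_k+J_kQ_{kl}=J_k-J_l,\qquad Q_{kl}Q_{kp}+Q_{kp}Q_{kl}=Q_{kl}+Q_{kp}-Q_{lp}.
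\]
The first identity holds because $J_k+J_l$ kills $\bigwedge^2\RR^2$, and the second because $\bigwedge^3\RR^2=0$. Therefore
\[
H_k^2+\kappa^2=\sum_{l\ne k}\Bigl(\frac{\kappa(J_k-J_l)}{a_{kl}}+\frac{2Q_{kl}}{a_{kl}^2}\Bigr)+\sum_{\substack{l<p\\ l,p\ne k}}\frac{Q_{kl}+Q_{kp}-Q_{lp}}{a_{kl}a_{kp}}.
\]
Expanding $\sum_{l\ne k}(H_k-H_l)/a_{kl}$ gives the same expression, since the coefficient of $Q_{lp}$ in it is $(a_{kp}^{-1}-a_{kl}^{-1})/a_{lp}=-1/(a_{kl}a_{kp})$.

\medskip
\noindent
{\bf Claim 2.} For suitable $a_k$ and $\kappa>0$, some real linear combination of the $H_k$ has simple real spectrum on $V$.

First let $\kappa=0$ and $a_k=\tau^k$. As $\tau\to\infty$, the operator $a_kH_k$ tends to $\sum_{l<k}Q_{kl}=k-1-X_k$, where $X_k$ is the $k$-th Jucys--Murphy element. The representation $V\otimes\CC$ is multiplicity-free, with constituents of shapes $(n+j,n-j)$ for $0\le j\le n$. The joint eigenvalues of the $X_k$ are the content vectors of the standard tableaux of these shapes \cite{OV}, so they are real and distinct. Hence a generic real combination of the limit operators has simple real spectrum. Among real matrices this is an open condition. It therefore holds for some large $\tau$, and then for some small $\kappa>0$.
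\end{proof}

\begin{Lemma}\label{wronski}
For $a_k$ and $\kappa$ as in Lemma~{\rm \ref{bethe}}, at least $\binom{2n}{n}$ monic polynomials $f\in\CC[u]$ of degree $n$ satisfy
\begin{equation}\label{wr}
f\overline f+\frac1{2\ii\kappa}\bigl(f'\overline f-f\overline f{}'\bigr)=\prod_{k=1}^{2n}(u-a_k).
\end{equation}
\end{Lemma}

\begin{proof}
Given a real solution $h$ of (\ref{quad}), consider the differential equation
\begin{equation}\label{ode}
\phi''-\Bigl(\sum_k\frac1{u-a_k}\Bigr)\phi'+\Bigl(\kappa^2+\sum_k\frac{h_k}{u-a_k}\Bigr)\phi=0 .
\end{equation}
Each $a_k$ is a regular singular point with exponents $0$ and $2$. Substitute $\phi=1+c_1(u-a_k)+\cdots$ in (\ref{ode}). The terms of order $-1$ give $c_1=h_k$, and the terms of order $0$ then give the $k$-th equation of (\ref{quad}). So no logarithm occurs, and all solutions of (\ref{ode}) are entire.

At infinity, (\ref{ode}) has an irregular singular point of rank one. By \cite[Chapter 7, \S2]{Olv}, there is a solution with
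\[
\phi(u)=e^{\ii\kappa u}u^{\nu}(1+o(1)),\qquad \nu=n-\frac{h_1+\cdots+h_{2n}}{2\ii\kappa},
\]
uniformly as $u\to\infty$ in a closed sector of opening $2\pi$. Since $h$ is real, ${\rm Re}\,\nu=n$. The entire function $e^{-\ii\kappa u}\phi$ thus has modulus comparable to $|u|^n$ at infinity, so it is a polynomial $f$ of degree $n$. We scale $\phi$ to make $f$ monic.

The coefficients of (\ref{ode}) are real, so $\psi=e^{-\ii\kappa u}\overline f$ is also a solution. By Abel's identity,
\[
\phi'\psi-\phi\psi'=2\ii\kappa f\overline f+f'\overline f-f\overline f{}'
\]
is a constant multiple of $\prod_k(u-a_k)$. Comparing leading coefficients gives (\ref{wr}). Finally, $f$ determines $h$ through (\ref{ode}), so distinct $h$ give distinct $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
(a) Let $B_{jk}=1/(j+k)$ for $j,k\in[n]$, and let all entries in row $0$ and column $0$ be $1$. Set
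\[
p(t)=\prod_{k=1}^n(t+k),\qquad F_z(t)=p(t)\Bigl(1+\sum_{k=1}^n\frac{z_k}{t+k}\Bigr).
\]
The map $z\mapsto F_z$ is an affine bijection from $\CC^n$ to the monic polynomials of degree $n$. For $j\in[n]$ we have $F_z(j)=p(j)(Bz)_j$ and $F_z(-j)=p'(-j)z_j$. Let
\[
\gamma_j=(-1)^np(j)p'(-j),\qquad s_j=j^{2n}/\gamma_j,\qquad S_j=-\ii s_j .
\]
The algebraic system of (\ref{pf}) is then $z_j(Bw)_j=w_j(Bz)_j=s_j$ for $j\in[n]$. The polynomial
\[
\Delta(t)=(-1)^nF_z(t)F_w(-t)-t^{2n}
\]
has degree less than $2n$ and satisfies
\begin{equation}\label{values}
\Delta(j)=\gamma_j\bigl(w_j(Bz)_j-s_j\bigr),\qquad \Delta(-j)=\gamma_j\bigl(z_j(Bw)_j-s_j\bigr).
\end{equation}
So, after an invertible linear change of the equations, the system says that the two monic polynomials $F_z(t)$ and $(-1)^nF_w(-t)$ have product $t^{2n}$. Multiplication of two monic polynomials of degree $n$ is a proper map whose general fiber has $\binom{2n}{n}$ points. Its fiber over $t^{2n}$ is a single point, which therefore has multiplicity $\binom{2n}{n}$. At this point $z_j=w_j=(-j)^n/p'(-j)$ is real and nonzero, so the root is physical.

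\medskip
(b) Put $w=\overline z$ and $f(u)=\ii^{-n}F_z(\ii u)$. Then $f$ ranges over all monic polynomials of degree $n$, and $f\overline f-u^{2n}=(-1)^n\Delta(\ii u)$. For real $\epsilon$, let
\[
E_\epsilon(u)=f\overline f+\frac{\epsilon}{2\ii\kappa}\bigl(f'\overline f-f\overline f{}'\bigr)-\prod_{k=1}^{2n}(u-\epsilon a_k).
\]
This is a real polynomial of degree less than $2n$, and its coefficients are Hermitian forms in $(z_0,\ldots,z_n)$. Hence the real and imaginary parts of
\[
\frac{(-1)^{n+1}\,\ii}{\gamma_j}\,E_\epsilon(\ii j)=0\qquad(j\in[n])
\]
form a $G$-system equivalent to $E_\epsilon=0$. By (\ref{values}), for $\epsilon=0$ it is the system of (a).

If $f$ satisfies (\ref{wr}) and $\epsilon>0$, then $\epsilon^nf(u/\epsilon)$ solves $E_\epsilon=0$. Lemma~\ref{wronski} thus gives $\binom{2n}{n}$ distinct solutions. They tend to the root of (a) as $\epsilon\to0$, so their coordinates are nonzero for small $\epsilon$. The multiplicities of the roots near that point add up to $\binom{2n}{n}$. Hence all these solutions are nondegenerate.

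\medskip
(c) Fix $k$ with $0\le k\le n/2$ and let $m=n-k$. We construct a system with $2^m\binom mk$ nondegenerate physical solutions. This suffices. Indeed, the sums $\alpha_n=\sum_k2^{n-k}\binom{n-k}{k}$ satisfy $\alpha_0=1$, $\alpha_1=2$ and $\alpha_n=2\alpha_{n-1}+2\alpha_{n-2}$. So $\alpha_n\ge(1+\sqrt3)^{n-1}$, and $\alpha_n$ has at most $n$ nonzero terms.

Let $C_{jl}=1/(j+l)$ and $c_j=1/j$ for $j,l\in[n]$. For $x,y\in\RR^n$, put $x'=Cx+c$ and $y'=Cy+c$. All minors of the Cauchy matrix $(c\mid C)$ are nonzero. Therefore any $n$ of the $2n$ functions $x_j,x_j'$ have exactly one common zero, and the other $n$ do not vanish there. The same holds for $y_j,y_j'$.

\medskip
\noindent
{\bf Claim.} For small real $\tau\ne0$, the system
\begin{equation}\label{thin}
x_jx_j'=0,\quad y_jx_j'-x_jy_j'=\tau\quad(j\le m),\qquad y_j=y_j'=0\quad(j>m)
\end{equation}
has at least $2^m\binom mk$ nondegenerate real solutions.

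For each $j\le m$, let $(u_j,v_j,q_j)$ be either $(x_j,x_j',y_j)$ or $(x_j',x_j,-y_j')$. For each of these $2^m$ choices, consider
\begin{equation}\label{branch}
u_j=0,\quad v_jq_j=\tau\quad(j\le m),\qquad y_j=y_j'=0\quad(j>m).
\end{equation}
For $\tau=0$, every $k$-subset $T\subset[m]$ gives a solution, with $v_j=0$ for $j\in T$ and $q_j=0$ for $j\in[m]\setminus T$. In fact this imposes $n$ linear equations on $x$ and $n$ on $y$. By the property above, these solutions are distinct and nondegenerate, so they persist for small $\tau\ne0$. Then $u_j=0\ne v_j$ for all $j\le m$. It follows that different choices give different solutions, and that (\ref{thin}) and (\ref{branch}) generate the same ideal near each of them. This proves the claim.

\medskip
Fix such a $\tau$. For $\epsilon>0$, put $\xi=x+\ii\epsilon y$ and $\eta=x'+\ii\epsilon y'=C\xi+(1+\ii\epsilon)c$. Define
\[
\begin{array}{llll}
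z_j=\xi_j, & I_j=\eta_j, & S_j=\ii\epsilon\tau & (j\le m),\\[2pt]
z_j=1+\epsilon^2(\xi_j+\ii\eta_j),\quad & I_j=\beta\bigl(1-\epsilon^2(\xi_j-\ii\eta_j)\bigr),\quad & S_j=\overline\beta\quad & (j>m),
\end{array}
\]
where $\beta=1/(2\ii\epsilon^4)$. The map $\xi\mapsto z$ is a complex affine bijection, because $1+\ii C'$ is invertible for every real symmetric matrix $C'$. So we can write $I_j=Y_{j0}+\sum_{l=1}^nY_{jl}z_l$, and we set $Y_{0j}=Y_{j0}$ and $Y_{00}=0$. The choice of $\beta$ and the symmetry of $C$ give
\[
\sum_j dz_j\wedge dI_j=\sum_j d\xi_j\wedge d\eta_j=0 .
\]
Hence $Y$ is symmetric.

The equations (\ref{pf}) read $z_j\overline{I_j}=S_j$. For $j\le m$ they say that $x_jx_j'+\epsilon^2y_jy_j'=0$ and $y_jx_j'-x_jy_j'=\tau$. For $j>m$, after division by $\overline\beta\epsilon^3$, they say that
\[
2\ii y_j-2y_j'-\epsilon(\xi_j+\ii\eta_j)\overline{(\xi_j-\ii\eta_j)}=0 .
\]
At $\epsilon=0$ we recover (\ref{thin}), so the solutions in the claim persist for small $\epsilon>0$. Their coordinates $z_j$ are nonzero because $S_j\ne0$.
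\end{proof}

\begin{Remark}
The matrix in (a) describes a network of inductive lossless lines with shunts. In (c) the matrix is symmetric, as it is for every reciprocal network, but no sign condition is imposed on its entries.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \textit{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BT} O. Babelon and D. Talalaev, On the Bethe ansatz for the Jaynes--Cummings--Gaudin model, \textit{J. Stat. Mech.} (2007), P06013.

\bibitem{BB} J. Baillieul and C. I. Byrnes, Geometric critical point analysis of lossless power system models, \textit{IEEE Trans. Circuits Syst.} \textbf{29} (1982), 724--737.

\bibitem{Ber} D. N. Bernstein, The number of roots of a system of equations, \textit{Funct. Anal. Appl.} \textbf{9} (1975), 183--185.

\bibitem{Chen} T. Chen, Unmixing the mixed volume computation, \textit{Discrete Comput. Geom.} \textbf{62} (2019), 55--86.

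\bibitem{CM} T. Chen and D. Mehta, On the network topology dependent solution count of the algebraic load flow equations, \textit{IEEE Trans. Power Syst.} \textbf{33} (2018), 1451--1460.

\bibitem{DC} R. Davis and T. Chen, Computing volumes of adjacency polytopes via draconian sequences, arXiv:2007.11051.

\bibitem{DJP} R. Davis, J. Jakovleski and Q. Pan, Normalized volumes of type-PQ adjacency polytopes for certain classes of graphs, arXiv:2202.09853.

\bibitem{EG} A. Eremenko and A. Gabrielov, Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry, \textit{Ann. of Math.} \textbf{155} (2002), 105--129.

\bibitem{Gau} M. Gaudin, Diagonalisation d'une classe d'hamiltoniens de spin, \textit{J. Physique} \textbf{37} (1976), 1087--1098.

\bibitem{LSY} T. Y. Li, T. Sauer and J. A. Yorke, Numerical solution of a class of deficient polynomial systems, \textit{SIAM J. Numer. Anal.} \textbf{24} (1987), 435--451.

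\bibitem{LZBL} J. Lindberg, A. Zachariah, N. Boston and B. C. Lesieutre, The distribution of the number of real solutions to the power flow equations, arXiv:2010.03069.

\bibitem{MNMH} D. K. Molzahn, M. Niemerg, D. Mehta and J. D. Hauenstein, Investigating the maximum number of real solutions to the power flow equations: analysis of lossless four-bus systems, arXiv:1603.05908.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz, \textit{Ann. of Math.} \textbf{170} (2009), 863--881.

\bibitem{OT} H. Ohsugi and A. Tsuchiya, PQ-type adjacency polytopes of join graphs, arXiv:2103.15045.

\bibitem{OV} A. Okounkov and A. Vershik, A new approach to representation theory of symmetric groups, \textit{Selecta Math.} \textbf{2} (1996), 581--605.

\bibitem{Olv} F. W. J. Olver, \textit{Asymptotics and Special Functions}, Academic Press, 1974.

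\bibitem{Stu} B. Sturmfels, Viro's theorem for complete intersections, \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{21} (1994), 377--386.

\bibitem{Var} A. Varchenko, Critical points of the product of powers of linear functions and families of bases of singular vectors, \textit{Compositio Math.} \textbf{97} (1995), 385--401.

\bibitem{Zas} T. Zaslavsky, Facing up to arrangements: face-count formulas for partitions of space by hyperplanes, \textit{Mem. Amer. Math. Soc.} \textbf{1} (1975), no.~154.

\end{thebibliography}

\end{document}
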